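\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GC}{\mathsf{dfGC}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\rT}{\mathrm T}
\newcommand{\rS}{\mathrm S}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tout}{\Theta_{\mathrm{out}}}
\newcommand{\Tin}{\Theta_{\mathrm{in}}}

\title{Exact relations in deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every homotopy class of stable formality morphisms contains one for which the symmetrization map itself identifies the star product algebra with the algebra defined by the Fourier dual relations. For Kontsevich's morphism, the coordinates satisfy these relations modulo $\hbar^5$ and in general no further. This disproves B.~Shoikhet's conjecture on PBW algebras in its original form.
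\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space with basis $x_1,\dots,x_d$, and let $\pi$ be a polynomial Poisson structure on $V^*$. Let $\cW$ be a formality morphism given by universal sums over graphs, that is, a \emph{stable formality morphism} \cite{D}. The basic example is Kontsevich's morphism $\cU$ \cite{K}. Such a morphism attaches two algebras to $\pi$.

\medskip

On $V^*$ it produces a star product algebra $A_\hbar=(\rS(V)\hb,\star)$, in which $x_i\star x_j-x_j\star x_i=\hbar\pi_{ij}+O(\hbar^2)$. On the Fourier dual space $V[1]$ it produces a curved $A_\infty$-structure on $\wedge(V^*)\hb$, whose transpose gives relations
\begin{equation}\label{e-rel}
r_{ij}=x_i\otimes x_j-x_j\otimes x_i-\hbar\,\Sym(\pi_{ij})+O(\hbar^2)\ \in\ \rT(V)\hb .
\end{equation}
Here $\Sym\colon\rS(V)\to\rT(V)$ denotes symmetrization. The second algebra is the quotient of $\rT(V)\hb$ by the closed two-sided ideal $\cI_\star$ generated by the $r_{ij}$.

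\medskip

The second construction is due to Shoikhet. Write $r^\star_{ij}\in A_\hbar$ for the result of replacing $\otimes$ by $\star$ in $r_{ij}$. He conjectured that $r_{ij}^\star=0$ for $\cW=\cU$, see \cite[Introduction and Subsection 2.6]{Sh1}. Calaque, Felder and Rossi \cite[Theorem 1.1]{CFR} proved, by means of the formality theorem for two branes \cite{CFFR}, that for $\cW=\cU$ the two algebras are isomorphic. Their isomorphism is a deformation of $\Sym$ which sends $x_i$ to $x_i+O(\hbar)$. It differs from $\Sym$ already for linear $\pi$, where it contains the Duflo factor. For quadratic $\pi$, Shoikhet \cite{Sh2} had proved a Koszul duality theorem for Tamarkin's quantizations. Stable morphisms of two-brane type are considered in \cite{W2}, and the method of \cite{CFR} has recently been extended to commutation factors \cite{CLS}.

To our knowledge two questions have stayed open. Can all corrections to $\Sym$ be removed by a better choice of $\cW$, the same $\cW$ being used on both spaces? And is Shoikhet's identity $r_{ij}^\star=0$ true for $\cU$? The theorem of \cite{CFR} does not decide the second question, since its correction of the generators might come from an automorphism. We answer both.

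\begin{Thm}[see Theorem \ref{t-sym}]\label{main1}
Every homotopy class of stable formality morphisms contains a morphism $\cW$ such that, for all $V$ and all $\pi$, the map
\[
\Sym\colon A_\hbar\longrightarrow \rT(V)\hb/\cI_\star
\]
is an isomorphism of algebras. For an arbitrary stable formality morphism, the two algebras are isomorphic by a deformation of $\Sym$.
\end{Thm}

\begin{Thm}[see Theorem \ref{t-exact} and Section \ref{s-3}]\label{main2}
Let $\cW=\cU$ be Kontsevich's morphism.
\begin{enumerate}
\item[$(i)$] There is a universal $L_\infty$-automorphism $g$ of polyvector fields, homotopic to the identity and with $g(\hbar\pi)=\hbar\pi+O(\hbar^5)$, such that $A_\hbar$ is presented by the uncorrected generators $x_i$ and the relations attached to $g(\hbar\pi)$.
\item[$(ii)$] We have $r_{ij}^\star=O(\hbar^5)$, and there is an isomorphism $A_\hbar\to\rT(V)\hb/\cI_\star$ which sends $x_i$ to $x_i+O(\hbar^4)$.
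\item[$(iii)$] Neither exponent in $(ii)$ can be increased. This is so for
\[
\pi=(1+x+x^3+y^4)\,\partial_x\wedge\partial_y
\]
on $\mathbb C^2$, and also for certain homogeneous quadratic Poisson structures on $\mathbb C^7$. In particular the conjecture $r_{ij}^\star=0$ is false in every dimension $d\geq2$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Theorem \ref{main1} and parts $(i)$, $(ii)$ of Theorem \ref{main2} are proved for any Poisson bivector $\pi_\hbar=\hbar\pi_1+\hbar^2\pi_2+\cdots$ with polynomial $\pi_n$. We call these \emph{formal Poisson bivectors}.
\end{Rem}

The proofs do not use the formality theorem for two branes. We quantize the product $V^*\times V[1]$ and find that the $r_{ij}^\star$ are the components of the curvature of $\sum x_i\xi^i$, where $\xi^i$ is the dual basis. This curvature is a sum over graphs with an explicit propagator on the plane. A rotation of the plane shows that it changes sign when all edges are reversed, and this allows us to remove it by a homotopy.

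Section \ref{s-2} recalls the graph calculus, computes the curvature and proves the positive statements. Section \ref{s-3} is devoted to examples, among them the two counterexamples. In formulas for differential forms and weights, the letter $\pi$ denotes the number.

\section{The curvature of the canonical element}\label{s-2}

\subsection{Graphs and stable formality morphisms}\label{ss-graphs}
For a graded affine space $M$ with coordinates $u^a$ we write $\rT_{\rm poly}(M)=\mathbb C[u^a,u_a^*]$, with $|u_a^*|=1-|u^a|$. On tensor powers of this algebra we have the odd operators
\[
\Delta_{vw}=\sum_a\partial^{(v)}_{u_a^*}\partial^{(w)}_{u^a},
\]
where the superscript indicates the factor on which a left derivative acts.

Graphs are directed and have no loops. Their edges are ordered, and a permutation of the edges acts by its sign. Thus a graph is zero if it has an automorphism which is odd on the edges, for instance if it has \emph{parallel} edges, meaning edges with the same source and the same target. Cycles of length two are allowed. A graph $\Gamma$ defines the operator $D_\Gamma=\mu\circ\prod_{v\to w}\Delta_{vw}$, where $\mu$ is the multiplication.

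We describe symmetric multilinear maps by their values on a general element $\alpha$ of degree $2$, with coefficients in a nilpotent graded commutative algebra. A graph then becomes the formal vector field $\alpha\mapsto D_\Gamma(\alpha,\dots,\alpha)$. The graph with one edge and two vertices gives, up to sign, $Q(\alpha)=\frac12[\alpha,\alpha]$. Series of graphs form the dg Lie algebra $\GC$, with differential $\partial=[Q,\cdot\,]$. A graph with $n$ vertices and $e$ edges has degree $2n-2-e$.

A series which acts as zero on $\rT_{\rm poly}(V^*)$ for all $V$ is zero, as one sees by using one coordinate for each edge of a given graph. Two further facts are immediate from the definition of $\partial$.
\begin{enumerate}
\item[(G1)] If $h$ has degree $-1$ and $\alpha$ is a formal Poisson bivector on $V^*$, then $h(\alpha)$ is a vector field and $(\partial h)(\alpha)=\pm[\alpha,h(\alpha)]$.
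\item[(G2)] If $\Gamma$ has no univalent vertex, its coefficient in $\partial h$ is a linear combination of the coefficients in $h$ of the contractions $\Gamma/e$, where $e$ runs over the edges which do not lie on a $2$-cycle.
\end{enumerate}

Let $\sigma$ be the automorphism of $\GC$ which reverses all edges. Both $\rT_{\rm poly}(V^*)$ and $\rT_{\rm poly}(V[1])$ are the algebra
\[
\mathfrak t=\rS(V)\otimes\wedge(V^*)=\mathbb C[x_i,\xi^i],
\]
with the roles of the $u^a$ and the $u_a^*$ exchanged. This identification is the Fourier transform. It turns $D_\Gamma$ on $V[1]$ into $D_{\sigma\Gamma}$ on $V^*$.

A stable formality morphism is an $L_\infty$-morphism from polyvector fields to Hochschild cochains which starts with the Hochschild--Kostant--Rosenberg map and is given, on all $M$ at once, by a series of Kontsevich's graphs with vertices of two types. A homotopy is a gauge transformation by a degree zero series $\lambda$ of such graphs, each with at least one vertex of the first type. It conjugates the $A_\infty$-structure attached to a Maurer--Cartan element $\gamma$ by $\exp\lambda(\gamma)$. We use the following results.

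\begin{Thm}\label{t-known}
\begin{enumerate}
\item[$(a)$] \textup{(Willwacher \cite{W1}; Dolgushev--Rogers \cite[Section 3]{DR}.)} Every class in $H^0(\GC)$ is represented by a series of undirected graphs, each summed over all directions of its edges. In particular it has a $\sigma$-invariant representative.
\item[$(b)$] \textup{(Dolgushev \cite[Section 6]{D}.)} The exponentials of degree zero cocycles of $\GC$ act on stable formality morphisms by precomposition. This induces a simply transitive action of $\exp H^0(\GC)$ on homotopy classes.
\end{enumerate}
\end{Thm}

For a possibly curved $A_\infty$-algebra with Taylor components $\mathrm d^k$, the \emph{curvature} of an element $a$ of degree $1$ is
\[
\curv(a)=\sum_{k\geq0}\mathrm d^k(a|\cdots|a).
\]
All such sums below are finite in each order, because our polyvector fields are polynomial.

Let $\mathbb H$ be the upper half-plane. Let $C_{n,k}$ be the space of $n$ distinct points of $\mathbb H$ and $k$ real points $t_1<\dots<t_k$, modulo the group of maps $z\mapsto az+b$ with $a>0$, $b\in\mathbb R$. We orient it using the complex orientation of $\mathbb H^n$. Put
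\[
\omega(z,w)=\frac1{2\pi}\,d\arg\frac{w-z}{w-\bar z}.
\]
Kontsevich's morphism, in the graded form of \cite{CF}, attaches to an element $\gamma$ of degree $2$ the coderivation $\mathrm d_\gamma$ with components
\begin{equation}\label{e-K}
\mathrm d_\gamma^k(a_1|\cdots|a_k)=\pm\sum_{n}\frac1{n!}\int_{C_{n,k}}\mu\Bigl(e^{\sum_{v\neq w}\omega(z_v,z_w)\Delta_{vw}}\,\gamma^{\otimes n}\otimes a_1\otimes\dots\otimes a_k\Bigr)\Big|_{u^*=0}.
\end{equation}
The sign depends only on $k$ and on the degrees of the $a_i$. The term $n=0$, $k=2$ is the undeformed product. The formality theorem states that $\mathrm d_\gamma^2$ is, up to sign, the derivative of $\mathrm d_\gamma$ in the direction $Q(\gamma)$. The terms $n=1$ form the Hochschild--Kostant--Rosenberg map, which in terms of iterated brackets reads
\begin{equation}\label{e-HKR}
\curv_\gamma(a)=\pm\bigl(e^{\pm[a,\cdot\,]}\gamma\bigr)\big|_{u^*=0}+O(\gamma^2).
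\end{equation}
The two signs depend on conventions only.

\subsection{The relations as a curvature}
Let $\beta$ be a formal Poisson bivector. We write $A^\cW(\beta)$ and $B^\cW(\beta)$ for its quantizations on $V^*$ and on $V[1]$, and we omit the superscript if $\cW=\cU$.

If $R$ is a unital associative algebra in degree zero and $C$ is an $A_\infty$-algebra, then $R\otimes C$ is an $A_\infty$-algebra: one multiplies the factors in $R$ and applies $\mathrm d^k$ to those in $C$. The relations attached to $\beta$ are defined by
\begin{equation}\label{e-def}
\curv(\tau)=\pm\sum_{i<j}r_{ij}\otimes\xi^i\xi^j,\qquad
\tau=\pm\sum_i x_i\otimes\xi^i\in\rT(V)\hb\otimes B^\cW(\beta)^\op,
\end{equation}
with the signs normalized by \eqref{e-rel}. They generate the closed ideal $\cI^\cW(\beta)$. For $\cW=\cU$ they are the elements $\delta_\hbar(x_{ij})$ of \cite{CFR}. The opposite algebra occurs because the exterior algebra acts from the right in that paper.

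\begin{Lem}\label{l-op}
On any $M$, the opposite of Kontsevich's quantization of $\gamma(u,u^*)$ is his quantization of $-\gamma(u,-u^*)$.
\end{Lem}

\begin{proof}
Apply $z\mapsto-\bar z$ in \eqref{e-K} and reverse the numbering of the real points. Every form $\omega$ changes sign, which amounts to $u^*\mapsto-u^*$. The orientation of $C_{n,k}$ is multiplied by $(-1)^n(-1)^{k(k+1)/2+1}$, the last $-1$ coming from the group. The first factor amounts to $\gamma\mapsto-\gamma$. The second equals $(-1)^{(k-1)(k-2)/2}$, the sign in the $k$-ary product of the opposite $A_\infty$-algebra.
\end{proof}

In particular, for $\cW=\cU$, omitting ``op'' or changing the sign of $\tau$ only replaces $\pi_{ij}(x)$ by $\pm\pi_{ij}(\pm x)$. The relations are therefore independent of these conventions once \eqref{e-rel} is imposed.

\begin{Lem}\label{l-prod}
Let $\alpha$ be a formal Poisson bivector on $V^*$, and let $\delta=O(\hbar)$ be a Maurer--Cartan element on $V[1]$. Kontsevich's quantization of $\alpha+\delta$ on $V^*\times V[1]$ is the tensor product of $A(\alpha)$ with the quantization of $\delta$.
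\end{Lem}

\begin{proof}
No edge joins a vertex carrying $\alpha$ to one carrying $\delta$. On arguments $f_i\otimes b_i$ the integrand of \eqref{e-K} is thus a product of two factors. Exactly two edges leave each of the $n$ vertices carrying $\alpha$, so the first factor is a form of degree $2n$ pulled back from $C_{n,k}$. If $k\leq1$, it vanishes for $n\geq1$ by dimension, as required.

If $k\geq2$, integration over these $n$ points gives a function $\Phi(f_1,\dots,f_k)$ of $t_1,\dots,t_k$. We have to show that it equals $f_1\star\dots\star f_k$. We compute $d\Phi$ by Stokes' formula along the fibres, as in \cite[Sections 6 and 8]{K}.

Collisions of two points of $\mathbb H$ contribute $[\alpha,\alpha]=0$, and collisions of more points contribute nothing by \cite[Lemma 6.6]{K}. Suppose that $j\geq1$ points collapse to a real point, together with at most one $t_i$. The form of an edge leaving the cluster vanishes. If no edge leaves, we have $2j$ forms on a space of dimension at most $2j-1$. Finally, if $j\geq1$ points go to infinity, the forms of their $2j$ outgoing edges come from $C_{j,1}$, which has dimension $2j-1$.

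Hence $\Phi$ is constant. By definition $\Phi(f_1,f_2)=f_1\star f_2$. Letting $t_1,\dots,t_{k-1}$ collapse gives $\Phi(f_1,\dots,f_k)=\Phi(f_1,\dots,f_{k-1})\star f_k$.
\end{proof}

\subsection{A propagator on the plane}
For distinct non-real $z$ and $w$ set
\[
\Omega(z,w)=\begin{cases}
\omega(z,w)&\text{if } z,w\in\mathbb H,\\
\frac1\pi\, d\arg(w-z)&\text{if } z\in\mathbb H,\ w\in-\mathbb H,\\
0&\text{if } z\in-\mathbb H,\ w\in\mathbb H,\\
\omega(w,z)&\text{if } z,w\in-\mathbb H.
\end{cases}
\]
Let $Z_n$ be the space of $n$ distinct non-real points modulo the same group as before. We orient it using the complex orientation of $\mathbb C^n$, in such a way that the upper point of $Z_1$ is positive. The lower point is then negative. For $\alpha,\beta$ of degree $2$ in $\mathfrak t$ define
\begin{equation}\label{e-F}
\cF(\alpha,\beta)=\sum_{n\geq1}\frac1{n!}\int_{Z_n}\mu\Bigl(e^{\sum_{v\neq w}\Omega(z_v,z_w)\Delta_{vw}}\,\gamma_1\otimes\dots\otimes\gamma_n\Bigr)=\alpha-\beta+\cdots.
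\end{equation}
Here $\Delta_{vw}$ refers to $V^*$, and $\gamma_v$ is $\alpha$ if $z_v\in\mathbb H$ and $\beta$ otherwise.

The functions on $M=V^*\times V[1]$ form the algebra $\mathfrak t$, so we may regard $\tau$ as a function on $M$. We write $\theta^i$ and $y_i$ for the variables conjugate to $x_i$ and $\xi^i$.

\begin{Prop}\label{p-F}
The integrals in \eqref{e-F} converge. For arbitrary $\alpha,\beta$ of degree $2$ and $\gamma=\alpha(x,\theta)-\beta(-y,\xi)\in\rT_{\rm poly}(M)$ we have
\[
\curv_\gamma(\tau)=\pm\cF(\alpha,\beta).
\]
If $\alpha$ and $\beta$ are formal Poisson bivectors, the relations attached to $\beta$, evaluated in $A(\alpha)$, are the components of $\pm\cF(\alpha,\beta)$.
\end{Prop}

\begin{proof}
For Poisson bivectors, Lemmas \ref{l-op} and \ref{l-prod} identify the quantization of $\gamma$ with $A(\alpha)\otimes B(\beta)^\op$. The last claim therefore follows from the formula and \eqref{e-def}.

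To prove the formula, put $x'=-y$. The term $n=0$ of \eqref{e-K} is $\pm\tau^2=0$. For $n\geq1$ expand $\gamma^{\otimes n}$, and let $v$ run over the vertices carrying $\alpha$ and $w$ over those carrying $\beta$. The edges which end at a real point $t$ turn $\sum x_i\xi^i$ into
\[
\sum_i\Bigl(x_i+\sum_v\omega(z_v,t)\,\partial_{\theta^i}^{(v)}\Bigr)\Bigl(\xi^i-\sum_w\omega(z_w,t)\,\partial_{x'_i}^{(w)}\Bigr).
\]
We have $\omega(z,t)=\frac1\pi d\arg(t-z)$. With $dt$ written on the left, the residue theorem gives
\[
\int_{t\in\mathbb R}\omega(z,t)=1,\qquad \int_{t\in\mathbb R}\omega(z,t)\,\omega(z',t)=-\frac1\pi\,d\arg(z-\bar z').
\]
The integral over $t$ is therefore $-\mathsf P$, where
\[
\mathsf P=\sum_{i,v}\xi^i\partial^{(v)}_{\theta^i}+\sum_{i,w}x_i\partial^{(w)}_{x'_i}+\frac1\pi\sum_{i,v,w}d\arg(z_v-\bar z_w)\,\partial^{(v)}_{\theta^i}\partial^{(w)}_{x'_i}.
\]
The coefficients of $dt$ at different real points are even and commute. Hence $k$ ordered copies of $\tau$ contribute $\epsilon_k\mathsf P^k/k!$, with a sign $\epsilon_k$ independent of $n$.

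For $n=1$ we have $\mathsf P=\pm[\tau,\cdot\,]$, so \eqref{e-HKR} gives $\epsilon_k=\epsilon_0\epsilon^k$ with $\epsilon=\pm1$. The linear term of the curvature is then $\epsilon_0\bigl(\alpha(x,\epsilon\xi)-\beta(\epsilon x,\xi)\bigr)$. Changing the sign of $\tau$ changes that of $\epsilon$, and the normalization \eqref{e-rel} corresponds to $\epsilon=1$. So the real points together contribute $\epsilon_0e^{\mathsf P}$.

The first two terms of $\mathsf P$ substitute $\theta=\xi$ and $x'=x$. Now replace each $z_w$ by its conjugate. The third term gives the edges from the upper to the lower half-plane. An edge between two vertices carrying $\beta$ contributes
\[
\sum_i\omega(z_w,z_{w'})\,\partial^{(w)}_{y_i}\partial^{(w')}_{\xi^i}=\Omega(\bar z_{w'},\bar z_w)\,\Delta_{w'w}.
\]
The sign in front of each $\beta$ is absorbed by the change of orientation under conjugation. This gives \eqref{e-F}. Each integral in it is obtained from one of Kontsevich's by Fubini's theorem, and so converges.
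\end{proof}

Since $\cF(\alpha,\beta)=\alpha-\beta+\cdots$, the equation
\begin{equation}\label{e-g}
\cF(\alpha,g(\alpha))=0
\end{equation}
has a unique formal solution $g(\alpha)=\alpha+\cdots$. It is found by iteration, so it is a series of graphs. Automorphisms of polyvector fields defined by other configuration space integrals were studied by Merkulov \cite{M}.

\begin{Prop}\label{p-g}
We have $g=\exp c$, where $c\in\GC$ is a cocycle of degree zero with $\sigma c=-c$. Moreover $c=\partial h$ for a series $h=h_4+h_6+\cdots$, where the index is the number of vertices, and
\begin{equation}\label{e-lead}
\cF(\alpha,\alpha)=(\partial h_4)(\alpha)+O(\alpha^7).
\end{equation}
\end{Prop}

\begin{proof}
The map $(\alpha,\beta)\mapsto\gamma$ of Proposition \ref{p-F} is a morphism of graded Lie algebras $\mathfrak t\oplus\mathfrak t\to\rT_{\rm poly}(M)$. Evaluate the formality equation for $\mathrm d_\gamma^2$ on $\sum_k(\tau|\cdots|\tau)$. It shows that the derivative of $\cF$ in the direction $(Q(\alpha),Q(\beta))$ is
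\[
\pm\sum \mathrm d_\gamma^{k}\bigl(\tau|\cdots|\tau|\cF(\alpha,\beta)|\tau|\cdots|\tau\bigr),
\]
summed over $k$ and over the position of $\cF$. This vanishes for $\beta=g(\alpha)$. Subtracting the derivative of \eqref{e-g} in the direction $Q(\alpha)$, we find
\[
\frac{\partial\cF}{\partial\beta}\Bigl(Q(g(\alpha))-dg(Q(\alpha))\Bigr)=0 .
\]
The operator $\partial\cF/\partial\beta=-\mathrm{id}+\cdots$ is invertible. So $g$ preserves $Q$ for every $V$, and $c=\log g$ is a cocycle.

The rotation $z\mapsto-z$ exchanges the half-planes, and $\Omega(-z,-w)=\Omega(w,z)$. It preserves the orientation of $\mathbb C^n$ and reverses that of the group, hence that of $Z_n$. Therefore
\[
(\sigma\cF)(\alpha,\beta)=-\cF(\beta,\alpha).
\]
Applying $\sigma$ to \eqref{e-g} gives $\cF((\sigma g)(\alpha),\alpha)=0$. Thus $\sigma g=g^{-1}$ and $\sigma c=-c$. By Theorem \ref{t-known}$(a)$, $\sigma$ acts trivially on $H^0(\GC)$, so $c=\partial h$ for some $h$.

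The reflection $z\mapsto-\bar z$ changes the sign of $\Omega$ and multiplies the orientation of $Z_n$ by $(-1)^{n-1}$. The number $2n-2$ of edges is even, so only odd $n$ occur in $\cF$, and hence in $g$ and $c$. We may thus assume that all graphs in $h$ have an even number of vertices. A graph in $h_2$ would have three edges on two vertices, and is zero. It follows that $g(\alpha)=\alpha+(\partial h_4)(\alpha)+O(\alpha^7)$, and \eqref{e-g} gives \eqref{e-lead}.
\end{proof}

\subsection{Presentations by generators and relations}

\begin{Thm}\label{t-exact}
Let $\pi_\hbar$ be a formal Poisson bivector. The assignment $x_i\mapsto x_i$ defines an isomorphism
\[
\rT(V)\hb/\cI(g(\pi_\hbar))\longrightarrow A(\pi_\hbar).
\]
The relations attached to $\pi_\hbar$ itself hold in $A(\pi_\hbar)$ modulo $\hbar^5$. There is an isomorphism $A(\pi_\hbar)\to\rT(V)\hb/\cI(\pi_\hbar)$ which sends $x_i$ to $x_i+O(\hbar^4)$.
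\end{Thm}

\begin{proof}
By Proposition \ref{p-g}, $g(\pi_\hbar)$ is a formal Poisson bivector. The homomorphism exists by Proposition \ref{p-F} and \eqref{e-g}. The map $\Sym$ from $\rS(V)\hb$ to the quotient is surjective by successive approximation, since the relations reduce to commutators modulo $\hbar$. Its composite with our homomorphism is the identity modulo $\hbar$, hence bijective. So both maps are bijective.

The second claim follows from Proposition \ref{p-F} and \eqref{e-lead}.

The bivector $g^{-1}(\pi_\hbar)$ is obtained from $\pi_\hbar$ by the flow of $-\partial h$. By (G1) this flow is induced by vector fields of order $\hbar^4$ on $V^*$. The morphism $\cU$ turns this gauge equivalence into an isomorphism $A(\pi_\hbar)\to A(g^{-1}(\pi_\hbar))$ of the form $\mathrm{id}+O(\hbar^4)$. The last claim follows by applying the first one to $g^{-1}(\pi_\hbar)$.
\end{proof}

\begin{Thm}\label{t-sym}
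Let $\cW'$ be a stable formality morphism. There is a stable formality morphism $\cW$, homotopic to $\cW'$, such that
\[
\Sym\colon A^\cW(\pi_\hbar)\longrightarrow\rT(V)\hb/\cI^\cW(\pi_\hbar)
\]
is an algebra isomorphism for every $V$ and every formal Poisson bivector $\pi_\hbar$. For $\cW'$ itself, the two algebras are isomorphic by a deformation of $\Sym$.
\end{Thm}

\begin{proof}
We first make the relations exact. By Theorem \ref{t-known}, $\cW'$ is homotopic to $\cU\circ\exp\eta$ for a $\sigma$-invariant cocycle $\eta$. Put
\[
G=\exp(-c/2)\circ\exp\eta,\qquad \cW_0=\cU\circ G .
\]
As $c$ is exact, $\cW_0$ is homotopic to $\cW'$. As $\sigma c=-c$, we have $\sigma G=g\circ G$. The Fourier transform turns $G$ on $V[1]$ into $\sigma G$ on $V^*$, so
\[
A^{\cW_0}(\pi_\hbar)=A(G(\pi_\hbar)),\qquad \cI^{\cW_0}(\pi_\hbar)=\cI\bigl(g(G(\pi_\hbar))\bigr).
\]
By Theorem \ref{t-exact}, $x_i\mapsto x_i$ identifies $\rT(V)\hb/\cI^{\cW_0}(\pi_\hbar)$ with $A^{\cW_0}(\pi_\hbar)$. Under this identification $\Sym$ becomes the operator $S$ on $\rS(V)\hb$ with $S(\ell^k)=\ell^{\star k}$ for $\ell\in V$.

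We claim that $S$ is given by a universal series of graphs with one vertex of the second type. Write $\star=\sum_jP_j$ and $S(e^{t\ell})=e^{t\ell}\sum_n s_n$, where the index is the degree in $\pi_\hbar$. Then $s_0=1$, and for $n\geq1$
\[
\frac{ds_n}{dt}=e^{-t\ell}\sum_{j=1}^nP_j(\ell,e^{t\ell}s_{n-j}),\qquad s_n|_{t=0}=0 .
\]
For $j\geq1$ the graphs in $P_j$ differentiate their first argument. By induction, each term on the right is $t^{k-1}$ times a graph with $k$ legs contracted with $\ell$, for some $k\geq1$. Its integral is $1/k$ times the same graph contracted with $t\ell$. This proves the claim.

Since $S(1)=1$ and $S(\ell)=\ell$, the graphs in $S-\mathrm{id}$ with fewer than two edges ending at the vertex of the second type add up to the zero operator. We discard them. Then $\log S$ is a series of graphs in which that vertex receives at least two edges. In particular these graphs have at least two vertices of the first type.

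Let $\cW$ be obtained from $\cW_0$ by the homotopy which conjugates by $S$, so that its star product is $S^{-1}(Sf_1\star Sf_2)$. Then $S$ is an algebra isomorphism from $A^\cW(\pi_\hbar)$ to $A^{\cW_0}(\pi_\hbar)$. On $V[1]$ the same graphs define an invertible operator $\widehat S$ of degree zero, and $\mathrm d^k$ is replaced by $\widehat S^{-1}\circ\mathrm d^k\circ\widehat S^{\otimes k}$. The operator $\widehat S$ fixes the linear functions $\xi^i$. So the relations \eqref{e-def} are only multiplied by an invertible matrix over $\mathbb C\hb$, and $\cI^\cW(\pi_\hbar)=\cI^{\cW_0}(\pi_\hbar)$. This proves the first assertion.

A homotopy from $\cW$ to $\cW'$ gives an isomorphism of the two star product algebras. It also gives an $A_\infty$-isomorphism $F\colon B^\cW(\pi_\hbar)^\op\to B^{\cW'}(\pi_\hbar)^\op$, with finitely many components $F^k$, $k\geq0$, in each order. Both are the identity modulo $\hbar$. Define a continuous automorphism $\varphi$ of $\rT(V)\hb$ by $(\varphi\otimes\mathrm{id})\tau=\sum_kF^k(\tau|\cdots|\tau)$. The morphism equation gives
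\[
(\varphi\otimes\mathrm{id})\,\curv^{\cW'}(\tau)=\sum F^k\bigl(\tau|\cdots|\curv^{\cW}(\tau)|\cdots|\tau\bigr),
\]
so $\varphi$ maps $\cI^{\cW'}(\pi_\hbar)$ into $\cI^\cW(\pi_\hbar)$. The inverse of $F$ yields $\varphi^{-1}$ and the reverse inclusion. The second assertion follows.
\end{proof}

\section{Examples}\label{s-3}
From now on $\cW=\cU$. By Proposition \ref{p-F}, \eqref{e-lead} and (G1),
\begin{equation}\label{e-defect}
\sum_{i<j}r^\star_{ij}\,\xi^i\xi^j=\pm\cF(\hbar\pi,\hbar\pi)=\pm\hbar^5[\pi,h_4(\pi)]+O(\hbar^7).
\end{equation}
Replacing the $x_i$ by elements $x_i+O(\hbar^5)$ does not change $r_{ij}^\star$ modulo $\hbar^6$, because $A_\hbar$ is commutative modulo $\hbar$. To prove Theorem \ref{main2}$(iii)$ it is therefore enough to show that $[\pi,h_4(\pi)]\neq0$ in the stated cases.

\subsection{Constant and linear Poisson structures}
Suppose that the $\pi_{ij}$ have degree at most one. A graph in $\cF(\alpha,\alpha)$ has $n\geq5$ vertices and $2n-2>n$ edges, so one of its vertices is differentiated twice. Hence $r_{ij}^\star=0$ to all orders, in agreement with \cite[Section 3]{CFR}. A counterexample must have degree at least two.

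\subsection{Two weights of order five}
The coefficient of a graph $\Gamma$ in $\cF(\alpha,\alpha)$ is $\pm W_\Gamma/|\mathrm{Aut}\,\Gamma|$, where $W_\Gamma$ is the integral over $Z_n$ of the product of the forms $\Omega$ of its edges. We consider two graphs with vertices $p,q,s,a,b$. Both contain the edges
\[
q\to p,\quad p\to q,\quad p\to s,\quad s\to q .
\]
Their remaining edges are
\[
\Gamma_1:\ \ q\to a,\ \ a\to b,\ \ b\to a,\ \ b\to s;\qquad
\Gamma_2:\ \ a\to q,\ \ a\to s,\ \ b\to q,\ \ b\to s .
\]
We integrate out the vertices successively. See \cite{BPP} for a general algorithm of this kind for Kontsevich's weights.

\begin{Lem}\label{l-weights}
We have $W_{\Gamma_1}=\pm1/2304$ and $W_{\Gamma_2}=\pm1/1152$.
\end{Lem}

\begin{proof}
We denote a vertex and its position by the same letter. Identify $C_{2,0}$ with the punctured unit disc by $\zeta=(s-q)/(s-\bar q)$, and put
\[
\log\zeta=\rho+\ii\chi,\qquad l=-\log(1-\zeta)=m+\ii\psi,\qquad L=-\log(1-|\zeta|^2).
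\]
Then $\omega(q,s)=d\chi/2\pi$. A prime denotes the pull-back under the exchange of $q$ and $s$, which preserves the orientation. We have
\[
\rho'=\rho,\qquad \psi'=-\psi,\qquad m'=L-m,\qquad d\chi'=d\chi+2d\psi .
\]

\emph{The vertex $p$.} We claim that
\begin{equation}\label{e-theta}
\begin{aligned}
\Tout&:=\int_{p\in\mathbb H}\omega(q,p)\,\omega(p,q)\,\omega(p,s)=\frac{\rho\,dm-\psi\,d\chi}{4\pi^2},\\
\Tin&:=\int_{p\in\mathbb H}\omega(q,p)\,\omega(p,q)\,\omega(s,p)=\frac{\rho\,dm-m\,d\rho}{4\pi^2}.
\end{aligned}
\end{equation}
Fix $q=\ii$, and let $dA$ be the Euclidean area form. Then
\[
\omega(q,p)\,\omega(p,q)=\frac{\nu\,dA}{2\pi^2},\qquad
\nu=\frac1{2\ii}\Bigl(\frac1{(p-\ii)(\bar p-\ii)}-\frac1{(p+\ii)(\bar p+\ii)}\Bigr).
\]
The Cauchy transform $C(w)=\int_{\mathbb H}\nu(p)\,dA/(w-p)$ is the unique locally integrable solution of $\partial_{\bar w}C=\pi\nu1_{\mathbb H}$ which vanishes at infinity. For $s\in\mathbb H$ it is given by
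\[
C(s)\,ds=\frac\pi{2\ii}\bigl(\bar l\,d\log\zeta-2\rho\,dl\bigr),\qquad
C(\bar s)\,d\bar s=-\frac\pi{2\ii}\,\bar l\,d\log\bar\zeta .
\]
Indeed, these expressions solve the equation in the two half-planes, agree on the real axis and vanish at infinity. They have no pole at $\pm\ii$, since $l=0$ at $\zeta=0$. Their imaginary parts are
\[
\frac\pi2(2\rho\,dm-m\,d\rho-\psi\,d\chi)\quad\text{and}\quad\frac\pi2(m\,d\rho-\psi\,d\chi).
\]
The forms $2\pi\omega(p,s)$ and $2\pi\omega(s,p)$ are the sum and the difference of $d\arg(s-p)$ and $d\arg(\bar s-p)$. This proves \eqref{e-theta}.

Since $d\,\mathrm{Re}\,\mathrm{Li}_2(\zeta)=m\,d\rho-\psi\,d\chi$, it follows that
\[
4\pi^2(\Tout'+\Tin)=dJ,\qquad J=\psi^2-\mathrm{Re}\,\mathrm{Li}_2(\zeta)+\kappa(\rho),
\]
where $d\kappa=\rho\,dL$ and $\kappa(-\infty)=0$. On the unit circle we have $\psi=(\pi-\chi)/2$ for $0<\chi<2\pi$, $\mathrm{Re}\,\mathrm{Li}_2=\psi^2-\pi^2/12$ and $\kappa=-\pi^2/12$. So $J$ vanishes there, as it does at $\zeta=0$.

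\emph{Four integrals.} We write $\langle f\rangle=\int_{-\infty}^0\int_0^{2\pi}f\,d\chi\,d\rho$, and use the series $m+\ii\psi=\sum e^{k\rho+\ii k\chi}/k$ and $L=\sum e^{2k\rho}/k$. For positive integers $j,k,n$, the integral of $\sin j\chi\,\sin k\chi\,\cos n\chi$ over a period is $\pi/2$ if $n=|j-k|$, is $-\pi/2$ if $n=j+k$, and is zero otherwise. We also need Euler's sums over $j,k\geq1$,
\[
\Sigma:=\sum\frac1{jk(j+k)^2}=2\sum\frac1{j(j+k)^3}=\frac{\pi^4}{180},\qquad \sum\frac1{j^2(j+k)^2}=\frac{\pi^4}{120}.
\]
Termwise integration gives
\begin{align*}
\langle\psi^2m\rangle&=\frac\pi4(2\Sigma-\Sigma)=\frac{\pi^5}{720},\\
\langle\psi^2\rho\,\partial_\rho m\rangle&=-\frac\pi4\sum\frac1{j(j+k)^3}+\frac\pi8\Sigma=0,\\
\langle\psi^2\rho\,\partial_\rho L\rangle&=-\frac\pi2\sum\frac1{j^2(j+k)^2}=-\frac{\pi^5}{240},\\
\langle(\rho\,\partial_\rho m-m)\,\mathrm{Re}\,\mathrm{Li}_2\rangle&=-\frac{3\pi}4\sum_{k\geq1}\frac1{k^4}=-\frac{\pi^5}{120}.
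\end{align*}

\emph{The graph $\Gamma_2$.} The form $\Omega$ vanishes on edges from the lower to the upper half-plane. So $p,q,s$ lie in the same half-plane. Each of $a$ and $b$ contributes the function
\[
N(q,s)=\int_{a\in\mathbb C\setminus\mathbb R}\Omega(a,q)\,\Omega(a,s).
\]
We compute $dN$ by Stokes' formula. The two sides of the real axis cancel, because each of the two forms has the same restriction from either side. At infinity the two forms coincide. The circles around $q$ and $s$ leave $dN=\pm(\Omega(q,s)-\Omega(s,q))$.

We carry the lower configurations to $\mathbb H$ by $z\mapsto-z$. In both cases $dN=\pm d\psi/\pi$. Since $N$ and $\psi$ are odd under $z\mapsto-\bar z$, we get $N^2=\psi^2/\pi^2$. The rotation reverses the orientation and exchanges the forms of the two edges between $p$ and $q$, and these two signs cancel. Hence
\[
W_{\Gamma_2}=\int_{C_{2,0}}\frac{\psi^2}{\pi^2}\bigl(\Tout\,\omega(s,q)+\Tin\,\omega(q,s)\bigr)=\frac{\langle\psi^2\partial_\rho J\rangle}{8\pi^5},
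\]
where we have exchanged $q$ and $s$ in the first term. Now $\partial_\rho J=\partial_\rho(\psi^2)-m+\rho\,\partial_\rho L$, and $\langle\psi^2\partial_\rho(\psi^2)\rangle=\frac12\int_0^{2\pi}(\frac{\pi-\chi}2)^4d\chi=\pi^5/80$. Therefore
\[
W_{\Gamma_2}=\frac18\Bigl(\frac1{80}-\frac1{720}-\frac1{240}\Bigr)=\frac1{1152}.
\]

\emph{The graph $\Gamma_1$.} This graph is strongly connected, so all five points lie in the same half-plane. Let
\[
E=\int_{a,b\in\mathbb H}\omega(s,a)\,\omega(a,b)\,\omega(b,a)\,\omega(b,q).
\]
The upper configurations contribute $\int E'\,\Tout\,\omega(s,q)$. For the lower ones the rotation now produces three signs, one from the orientation and one from each $2$-cycle. Thus
\[
W_{\Gamma_1}=\int_{C_{2,0}}E\,(\Tout'-\Tin)\,\omega(q,s).
\]

We compute $dE$ by Stokes' formula. If one or both of $a,b$ collapse to a real point, an edge leaves the cluster, and its form vanishes. If one or both go to infinity, an edge enters the cluster, and its form vanishes. If $a$ and $b$ collide in $\mathbb H$, possibly together with $q$ or $s$, then $\omega(a,b)=\omega(b,a)$. Collisions of two non-adjacent points contribute nothing. There remain the collisions of $a$ with $s$ and of $b$ with $q$, which give $dE=\pm\Tout'\pm\Tin$.

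The two signs are equal, because $\Tout'+\Tin$ is closed and $\Tin$ is not. So $E=\pm(J+J_0)/4\pi^2$ for a constant $J_0$, and
\[
W_{\Gamma_1}=\pm\frac1{32\pi^5}\bigl\langle(J+J_0)\bigl(\partial_\rho J-2(\rho\,\partial_\rho m-m)\bigr)\bigr\rangle .
\]
We have $\langle(J+J_0)\partial_\rho J\rangle=0$, since $J$ vanishes at $\rho=-\infty$ and at $\rho=0$. In the remaining term $\kappa+J_0$ does not contribute, since $\rho\,\partial_\rho m-m$ has mean zero on each circle. Therefore
\[
W_{\Gamma_1}=\pm\frac1{16}\Bigl(\frac1{120}-\frac1{720}\Bigr)=\pm\frac1{2304}.\qedhere
\]
\end{proof}

Let $H_1$ be the graph obtained from $\Gamma_1$ by contracting $b\to s$. It consists of the path $p\to s\to q\to a$ and the $2$-cycles $p\leftrightarrows q$ and $s\leftrightarrows a$. Let $H_2$ be obtained from $\Gamma_2$ by contracting $a\to q$. Its edges are $p\leftrightarrows q$, $q\leftrightarrows s$, $p\to s$, $b\to q$ and $b\to s$.

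\begin{Lem}\label{l-h}
Both $H_1$ and $H_2$ occur in $h_4$ with non-zero coefficients.
\end{Lem}

\begin{proof}
By Lemma \ref{l-weights} and \eqref{e-lead}, both $\Gamma_1$ and $\Gamma_2$ occur in $\partial h_4$. By (G2) it suffices to see that every admissible contraction of $\Gamma_i$ is zero or $\pm H_i$.

In both graphs, contracting $p\to s$ or $s\to q$ creates parallel edges. In $\Gamma_1$, contracting $q\to a$ gives a graph in which the exchange of $p$ and $b$ acts on the edges by three transpositions, so this graph is zero. In $\Gamma_2$, contracting $a\to s$ or $b\to s$ creates parallel edges, while $a\to q$ and $b\to q$ both give $\pm H_2$.
\end{proof}

\subsection{Quadratic Poisson structures}
On $\mathbb C^7$ with coordinates $x_0,\dots,x_4,z_1,z_2$ consider the linear vector fields
\[
X=\sum_{i=0}^4 i\,x_i\partial_{x_i}+t_1z_1\partial_{z_1}+t_2z_2\partial_{z_2},\qquad Y=\sum_{i=0}^3x_{i+1}\partial_{x_i},
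\]
where $t_1,t_2\in\mathbb C$. Since $[X,Y]=Y$, the quadratic bivector $\pi=X\wedge Y$ is Poisson.

\begin{Prop}
For $(t_1,t_2)$ outside a plane curve of degree four, $[\pi,h_4(\pi)]\neq0$.
\end{Prop}

\begin{proof}
Give $x_i$ weight $i$ and $z_j$ weight $0$. The bivector $\pi$ has weight one and is invariant under rescalings of $z_1$ and $z_2$. So $h_4(\pi)$ is an invariant linear vector field of weight four. Hence $h_4(\pi)=f(t_1,t_2)\,x_4\partial_{x_0}$, with a polynomial $f$ of degree at most four, and
\[
[\pi,h_4(\pi)]=\pm4f(t_1,t_2)\,x_4\partial_{x_0}\wedge Y .
\]
This vanishes only where $f$ does. We show that $t_1^2t_2^2$ occurs in $f$.

In a contribution to this monomial, two vertices carry $z_1\partial_{z_1}\wedge Y$ and two carry $z_2\partial_{z_2}\wedge Y$. No $\partial_{z_j}$ is left over, so each of the two pairs is joined by a $2$-cycle. The other three edges come from $Y$, and at most one of them enters or leaves each vertex. A cycle among them would give the trace of a power of the nilpotent matrix $Y$. So they form a path through all four vertices, which evaluates to the fourth power of $Y$, namely $x_4\partial_{x_0}$.

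As parallel edges are excluded, the $2$-cycles join the first vertex of the path to the third and the second to the fourth. The graph is therefore $H_1$. The two ways of assigning $z_1,z_2$ to its $2$-cycles contribute equally, since they differ by the exchange of these coordinates. The coefficient of $t_1^2t_2^2$ is thus $\pm2$ times that of $H_1$ in $h_4$, and Lemma \ref{l-h} applies.
\end{proof}

\subsection{Poisson structures on the plane}

\begin{Prop}
If $\pi=\phi\,\partial_x\wedge\partial_y$ with $\phi=1+x+x^3+y^4$, then $[\pi,h_4(\pi)]$ does not vanish at the origin.
\end{Prop}

\begin{proof}
Write $h_4(\pi)=P\partial_x+R\partial_y$, so that
\[
[\pi,h_4(\pi)]=\pm\bigl(\phi\,(P_x+R_y)-P\phi_x-R\phi_y\bigr)\,\partial_x\wedge\partial_y .
\]
Both $P$ and $R$ are sums of products of four partial derivatives of $\phi$. Each factor has order at most three, as there are no loops or parallel edges. A product in $P$ contains three derivatives in $x$ and four in $y$. A product in $R$ contains four in $x$ and three in $y$. Hence $P$ and $R$ vanish on $y=0$, and the value at the origin is $\pm R_y(0)\,\partial_x\wedge\partial_y$.

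A product contributes to $R_y(0)$ only if one factor is $\phi_{yyy}=24y$. Since $\phi_{xx}(0)=0$, the other factors must be $\phi_{xxx}$, $\phi_x$ and $\phi$. So two vertices, say $q$ and $s$, receive an edge from every other vertex. The remaining two vertices have then used both of their outgoing edges, and the seventh edge goes from $q$ or $s$ to one of them. The graph is therefore $H_2$.

In $H_2$ the uncontracted $\partial_y$ sits at $s$, so $s\to q$ is a derivative in $x$. Mixed derivatives of $\phi$ vanish, so all edges ending at $q$ are derivatives in $x$. It follows that all edges ending at $s$ are derivatives in $y$, and that $q\to p$ is a derivative in $x$. There is thus a single term, and $R_y(0)$ is $\pm144$ times the coefficient of $H_2$ in $h_4$. It is non-zero by Lemma \ref{l-h}.
\end{proof}

The same bivector serves on $\mathbb C^d$ for every $d\geq2$. This completes the proof of Theorem \ref{main2}.

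\subsection{A closing remark}
In the introduction of \cite{Sh1}, Shoikhet asks for a version of his identity which covers all of Kontsevich's integrals, and not only those which enter the star product. Propositions \ref{p-F} and \ref{p-g} give a corrected statement of this kind. They hold graph by graph, without the Jacobi identity, and say that $\tau$ has zero curvature exactly when $\beta=\exp(\partial h)(\alpha)$. Our construction starts from Kontsevich's integrals and is carried out over $\mathbb C$. We have not shown that a morphism as in Theorem \ref{main1} exists with rational coefficients.

\begin{thebibliography}{CFFR}

\bibitem[BPP]{BPP} P.~Banks, E.~Panzer and B.~Pym, \emph{Multiple zeta values in deformation quantization}, Invent. Math. \textbf{222} (2020).

\bibitem[CFFR]{CFFR} D.~Calaque, G.~Felder, A.~Ferrario and C.~A.~Rossi, \emph{Bimodules and branes in deformation quantization}, Compos. Math. \textbf{147} (2011).

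\bibitem[CFR]{CFR} D.~Calaque, G.~Felder and C.~A.~Rossi, \emph{Deformation quantization with generators and relations}, J. Algebra \textbf{337} (2011), arXiv:0911.4377.

\bibitem[CF]{CF} A.~S.~Cattaneo and G.~Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. \textbf{208} (2007).

\bibitem[CLS]{CLS} R.~Chen, Z.~Li and G.~Sharygin, \emph{Koszul duality with commutation factors in deformation quantization}, arXiv:2612.44995.

\bibitem[D]{D} V.~A.~Dolgushev, \emph{Stable formality quasi-isomorphisms for Hochschild cochains}, M\'em. Soc. Math. Fr. \textbf{168} (2021), arXiv:1109.6031.

\bibitem[DR]{DR} V.~A.~Dolgushev and C.~L.~Rogers, \emph{The cohomology of the full directed graph complex}, Algebr. Represent. Theory \textbf{23} (2020), arXiv:1711.04701.

\bibitem[K]{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003).

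\bibitem[M]{M} S.~A.~Merkulov, \emph{Exotic automorphisms of the Schouten algebra of polyvector fields}, arXiv:0809.2385.

\bibitem[Sh1]{Sh1} B.~Shoikhet, \emph{Kontsevich formality and PBW algebras}, arXiv:0708.1634.

\bibitem[Sh2]{Sh2} B.~Shoikhet, \emph{Koszul duality in deformation quantization and Tamarkin's approach to Kontsevich formality}, Adv. Math. \textbf{224} (2010), arXiv:0805.0174.

\bibitem[W1]{W1} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), arXiv:1009.1654.

\bibitem[W2]{W2} T.~Willwacher, \emph{Characteristic classes in deformation quantization}, arXiv:1208.4249.

\end{thebibliography}

\end{document}
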